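\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Theorem}{Theorem}

\begin{document}

\title[XXZ, KP and Baxter's operator]
{XXZ scalar products, KP and Baxter's operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{XXZ spin chain. KP. Baxter's equation. Exterior algebra}
\subjclass[2000]{Primary 82B20, 82B23}

\begin{abstract}
Using a divisibility argument in an exterior algebra, we give a short
proof of the theorem of Foda, Wheeler and Zuparic that XXZ Bethe scalar
products are restricted KP $\tau$ functions. The proof does not use
Slavnov's formula, and it covers all values of the crossing parameter
and of the inhomogeneities. The point on Sato's Grassmannian is the
image of Baxter's difference operator. Away from roots of unity of low
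order, the $\tau$ function property extends to every eigenstate of the
transfer matrix.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

In \cite{fwz}, Foda, Wheeler and Zuparic proved that the Bethe scalar
product $\langle\{\lambda\}|\{\mu\}_\beta\rangle$ of a length-$M$ XXZ
spin-$\frac12$ chain, as a function of its $N\le M$ free rapidities
$\{\lambda\}$, is a restricted KP $\tau$ function\footnote{Background on
KP is in \cite{mjd}, and on the algebraic Bethe Ansatz in
\cite{faddeev,kbi}.}. They applied a Jacobi-Trudi-type identity to
Slavnov's determinant formula \cite{slavnov}. The Cauchy-Binet formula
can replace that identity \cite{takasaki}, so the weight of the proof
rests on Slavnov's formula. The shortest route to the latter that we
know of is that of Belliard and Slavnov \cite{bs}, who transform and
solve a linear system for the scalar products, under an assumption on
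its rank.

In this work, we start from the same linear relations but do not solve
them. Let $F$ be the scalar product multiplied by the Vandermonde
product of $\{\lambda\}$. It belongs to an $N$-th exterior power, and we
have to show that it is decomposable. Let $\DD$ be the difference
operator in Baxter's equation $\DD Q=0$. The textbook formula for the
action of the transfer matrix can be read as
\[
\DD P\wedge F=0
\]
for every trigonometric polynomial $P$ of degree at most $N$. This gives
$N$ divisors of $F$, and an $N$-vector with $N$ independent divisors is
a multiple of their product. An interpolation argument shows that the
divisors are independent whenever $F\neq0$, which completes the proof.

In section {\bf 1}, we fix the notation for polynomials and $\tau$
functions. In {\bf 2}, we recall the divisibility criterion, and in
{\bf 3}, the basic formulas of the algebraic Bethe Ansatz. In {\bf 4},
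we prove the theorem, and give a still shorter ending that applies to
all eigenstates away from roots of unity of low order.

Sections {\bf 5} and {\bf 6} recover the fermionic expression and the
correspondence of \cite{fwz} as consequences. In {\bf 7}, we compare the
proof with earlier work.

\section{Polynomials and KP $\tau$ functions}

\subsection{Trigonometric polynomials}
Write $[u]=e^u-e^{-u}$, and let $\PP_n$ be the span of $e^{ku}$,
$k=-n,-n+2,\ldots,n$. Multiplication by $e^{nu}$ identifies $\PP_n$ with
the polynomials of degree at most $n$ in $x=e^{2u}$. We call points
{\it distinct} if they are distinct modulo $\pi\sqrt{-1}$. For distinct
$u_0,\ldots,u_n$, the Lagrange polynomials $\prod_{j\ne k}[u-u_j]$,
$0\le k\le n$, form a basis of $\PP_n$. If the coefficients of
$e^{\pm nu}$ in an element of $\PP_n$ are both non-zero, that element
factorizes as $\rho\prod_{k=1}^n[u-\nu_k]$. We set
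$\Delta\{\lambda\}=\prod_{i<j}[\lambda_i-\lambda_j]$.

\subsection{Schur functions and character polynomials}
For a Young diagram $\sigma$ with at most $N$ rows,
\[
s_\sigma\{x\}=
\frac{\det\big(x_i^{\sigma_j-j+N}\big)}{\prod_{i<j}(x_i-x_j)},
\qquad
\chi_\sigma\{t\}=\det\big(\chi_{\sigma_i-i+j}\{t\}\big),
\]
where $\sum_n\chi_n\{t\}k^n=\exp\sum_{m\ge1}t_mk^m$. All determinants in
this work are $N\times N$. The {\it restriction}
$t_m=\frac1m\sum_{i=1}^Nx_i^m$ turns $\chi_\sigma\{t\}$ into
$s_\sigma\{x\}$.

\subsection{Restricted $\tau$ functions}
By Sato's criterion \cite{mjd}, $\sum_\sigma c_\sigma\chi_\sigma\{t\}$
is a KP $\tau$ function precisely when the $c_\sigma$ obey the Pl\"ucker
relations. Its restriction $\sum_\sigma c_\sigma s_\sigma\{x\}$ is then a
{\it restricted} KP $\tau$ function. The zero function is allowed.

\subsection{Restricted $\tau$ functions from determinants}
Let $f_1,\ldots,f_N\in\PP_{M+N-2}$, and write
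$e^{(M+N-2)u}f_j(u)=g_j(x)=\sum_k g_{kj}x^k$. With
$x_i=e^{2\lambda_i}$, the Cauchy-Binet formula gives, as in
\cite{takasaki},
\begin{equation}
\label{cb}
\prod_{i=1}^Ne^{(M-1)\lambda_i}\,
\frac{\det\big(f_j(\lambda_i)\big)}{\Delta\{\lambda\}}
=\frac{\det\big(g_j(x_i)\big)}{\prod_{i<j}(x_i-x_j)}
=\sum_{\sigma\subseteq[(M-1)^N]}c_\sigma\,s_\sigma\{x\},
\end{equation}
where $c_\sigma=\det(g_{\sigma_i-i+N,\,j})$. The $c_\sigma$ are the
maximal minors of one matrix, so they obey the Pl\"ucker relations, and
(\ref{cb}) is a restricted KP $\tau$ function.

\section{A divisibility criterion}

Let $V$ be a finite-dimensional space of functions of one variable. We
identify $\bigwedge^NV$ with the antisymmetric functions of $N$
variables that lie in $V$ in each variable, so that
$f_1\wedge\cdots\wedge f_N=\det(f_j(u_i))$. For $f\in V$ and
$F\in\bigwedge^NV$,
\begin{equation}
\label{wedge}
(f\wedge F)(u_0,\ldots,u_N)
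=\sum_{k=0}^N(-)^kf(u_k)\,F\{\widehat u_k\},
\end{equation}
where $\{\widehat u_k\}$ is the list $u_0,\ldots,u_N$ without $u_k$. The
following fact is classical.

\begin{Lemma}
\label{divide}
If $f_1,\ldots,f_r\in V$ are linearly independent, $r\le N$, and
$f_j\wedge F=0$ for each $j$, then
$F=f_1\wedge\cdots\wedge f_r\wedge F'$ for some
$F'\in\bigwedge^{N-r}V$.
\end{Lemma}

\begin{proof}
Extend the $f_j$ to a basis of $V$ and expand $F$ in the corresponding
monomials. The equation $f_j\wedge F=0$ says that every monomial that
occurs contains $f_j$.
\end{proof}

\section{The XXZ chain and its Bethe states}

Everything in this section is standard \cite{faddeev,kbi}. The weights
are those of \cite{fwz}.

\subsection{The monodromy matrix}
For a crossing parameter $\gamma$ and inhomogeneities
$\nu_1,\ldots,\nu_M$, set
\begin{gather*}
R(u)=\begin{pmatrix}
[u+\gamma]&0&0&0\\ 0&[u]&[\gamma]&0\\
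0&[\gamma]&[u]&0\\ 0&0&0&[u+\gamma]
\end{pmatrix},
\\
\begin{pmatrix}A(u)&B(u)\\ C(u)&D(u)\end{pmatrix}_{0}
=\rho\,R_{01}(u-\nu_1)\cdots R_{0M}(u-\nu_M).
\end{gather*}
The constant $\rho\ne0$ is an overall scale, equal to $1$ in \cite{fwz}.
We assume $[\gamma]\neq0$, since otherwise $B=C=0$. The matrix elements
of $A$ and $D$ lie in $\PP_M$, and those of $B$ and $C$ in $\PP_{M-1}$.
The state $|0\rangle$ with all spins up satisfies $C(u)|0\rangle=0$ and
$\langle0|B(u)=0$. On $|0\rangle$ and on $\langle0|$, the operators
$A(u)$ and $D(u)$ have the eigenvalues
\[
a(u)=d(u+\gamma),\qquad d(u)=\rho\prod_{k=1}^M[u-\nu_k].
\]

\subsection{The exchange relations}
The Yang-Baxter equation implies that the $B$'s commute, that the $C$'s
commute, and that
\begin{equation}
\label{exchange}
\begin{aligned}
A(u)B(v)&=\frac{[u-v-\gamma]}{[u-v]}B(v)A(u)
+\frac{[\gamma]}{[u-v]}B(u)A(v),\\
D(u)B(v)&=\frac{[u-v+\gamma]}{[u-v]}B(v)D(u)
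-\frac{[\gamma]}{[u-v]}B(u)D(v),\\
C(u)B(v)&=B(v)C(u)
+\frac{[\gamma]}{[u-v]}\big(A(v)D(u)-A(u)D(v)\big).
\end{aligned}
\end{equation}
The first two relations also hold with $C$ in place of $B$ and all
products reversed.

\subsection{The action of the transfer matrix}
Let $\TT(u)=A(u)+D(u)$, $|\{\mu\}\rangle=\prod_jB(\mu_j)|0\rangle$,
$\langle\{\lambda\}|=\langle0|\prod_jC(\lambda_j)$, and
\[
(\LL P)(u)=a(u)P(u-\gamma)+d(u)P(u+\gamma).
\]
For distinct $u_0,\ldots,u_N$ and $P(u)=\prod_{j=1}^N[u-u_j]$,
\begin{equation}
\label{action}
\langle\{\widehat u_0\}|\,\TT(u_0)
=\sum_{k=0}^N\frac{(\LL P)(u_k)}{\prod_{j\ne k}[u_k-u_j]}\,
\langle\{\widehat u_k\}|,
\end{equation}
and $\TT(u_0)|\{\widehat u_0\}\rangle$ expands with the same
coefficients. This is the usual sum of one wanted term, $k=0$, and $N$
unwanted terms. To check it, move $A$ and $D$ past one factor at a time
using (\ref{exchange}). At each step, Lagrange interpolation of
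$P(u\mp\gamma)$ sums the coefficient of the new term.

\subsection{Bethe eigenstates}
\label{roots}
A set $\{\mu\}_\beta$ of $N$ {\it Bethe roots} is a solution of
\begin{equation}
\label{bethe}
a(\mu_j)\prod_{l\ne j}[\mu_j-\mu_l-\gamma]
=d(\mu_j)\prod_{l\ne j}[\mu_j-\mu_l+\gamma],
\qquad 1\le j\le N,
\end{equation}
with $[\mu_j-\mu_l]\ne0$ and $[\mu_j-\mu_l+\gamma]\ne0$ for $j\ne l$.
These two conditions are also in force in \cite{fwz}, where the same
factors occur as denominators. With $Q(u)=\prod_j[u-\mu_j]$, Equation
(\ref{bethe}) says that $(\LL Q)(\mu_j)=0$. The unwanted terms therefore
vanish, and
\[
\TT(u)|\{\mu\}_\beta\rangle=\Lambda(u)|\{\mu\}_\beta\rangle,
\qquad \Lambda=\LL Q/Q\in\PP_M .
\]

\subsection{Scalar products}
\label{local}
We use the following observation of Korepin \cite{korepin}. {\it If the
$2N$ rapidities are distinct, then $\langle\{\lambda\}|\{\mu\}\rangle$
is a polynomial in the values of $a$ and $d$ at these rapidities, with
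coefficients that depend only on the rapidities and on $\gamma$.}

Indeed, (\ref{exchange}) replaces a pair $AB$, $DB$ or $CB$ by terms in
which $B$ has moved to the left or disappeared. The arguments are only
permuted, so no denominator vanishes. After finitely many steps, each
term either starts with a $B$, which annihilates $\langle0|$, or
contains only $A$, $C$ and $D$, which act on $|0\rangle$ by the scalars
$a$, $0$ and $d$.

\section{The scalar product as a restricted KP $\tau$ function}

Let $\TT(u)|\Psi\rangle=\Lambda(u)|\Psi\rangle$ for all $u$, with
$\Lambda\in\PP_M$. Define {\it Baxter's operator} \cite{baxter}
$\DD:\PP_N\to\PP_{M+N}$ and the function $F$ by
\[
\DD P=\LL P-\Lambda P,
\qquad
F\{\lambda\}=\Delta\{\lambda\}\,\langle\{\lambda\}|\Psi\rangle .
\]
Since the $C$'s commute, $F$ is antisymmetric, and
$F\in\bigwedge^N\PP_{M+N-2}\subset\bigwedge^N\PP_{M+N}$.

\begin{Lemma}
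\label{key}
$\DD P\wedge F=0$ for every $P\in\PP_N$.
\end{Lemma}

\begin{proof}
By continuity, it suffices to evaluate at distinct $u_0,\ldots,u_N$.
After dividing (\ref{wedge}) by $\Delta(u_0,\ldots,u_N)$, the claim is
\[
\sum_{k=0}^N
\frac{(\LL P)(u_k)-\Lambda(u_k)P(u_k)}{\prod_{j\ne k}[u_k-u_j]}\,
\langle\{\widehat u_k\}|\Psi\rangle=0 .
\]
For $P=\prod_{j=1}^N[u-u_j]$, this is (\ref{action}) applied to
$|\Psi\rangle$. The sum is symmetric in $u_0,\ldots,u_N$, so it vanishes
for all $N+1$ Lagrange polynomials. It is linear in $P$, so it vanishes
on $\PP_N$.
\end{proof}

Now take $|\Psi\rangle=|\{\mu\}_\beta\rangle$, and put
$P_j(u)=e^{u-\mu_j}Q(u)/[u-\mu_j]\in\PP_N$ and $f_j=\DD P_j$. From
$\Lambda=\LL Q/Q$ and
$e^{v\pm\gamma}/[v\pm\gamma]-e^v/[v]=\mp[\gamma]/([v][v\pm\gamma])$,
we get
\begin{equation}
\label{fj}
f_j(u)=\frac{[\gamma]}{[u-\mu_j]}
\Big(a(u)\prod_{l\ne j}[u-\mu_l-\gamma]
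-d(u)\prod_{l\ne j}[u-\mu_l+\gamma]\Big).
\end{equation}
By (\ref{bethe}), $f_j\in\PP_{M+N-2}$. Let $c_\sigma$ be the minors that
(\ref{cb}) attaches to these $f_j$.

\begin{Theorem}
Let $1\le N\le M$, let $\gamma$ and $\{\nu\}$ be arbitrary, and let
$\{\mu\}_\beta$ be a set of Bethe roots. There is a constant $K$,
independent of $\{\lambda\}$, such that
\begin{equation}
\label{main}
\prod_{i=1}^Ne^{(M-1)\lambda_i}\,
\langle\{\lambda\}|\{\mu\}_\beta\rangle
=K\sum_{\sigma\subseteq[(M-1)^N]}c_\sigma\,s_\sigma\{x\},
\qquad x_i=e^{2\lambda_i}.
\end{equation}
In particular, the left hand side is a restricted KP $\tau$ function.
\end{Theorem}

\begin{proof}
Let $G=f_1\wedge\cdots\wedge f_N$. By (\ref{cb}), we need to show that
$F=KG$. Lemmas \ref{divide} and \ref{key} give, for any chain,
\begin{equation}
\label{implication}
G\neq0\quad\Longrightarrow\quad F=KG .
\end{equation}
If $F=0$, take $K=0$. It remains to show that $F\ne0$ implies $G\ne0$.

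Fix $\lambda_1,\ldots,\lambda_N$, distinct from each other and from the
$\mu_j$, with $F\{\lambda\}\ne0$. By {\bf \ref{local}} and (\ref{fj}),
the numbers $F\{\lambda\}$ and $G\{\lambda\}$, as well as the Bethe
equations, involve the chain only through the values of $d$ on
\[
E=\{\lambda_i,\ \lambda_i+\gamma,\ \mu_i,\ \mu_i+\gamma
\ :\ 1\le i\le N\}.
\]
We construct a longer chain with the same values, to which
(\ref{implication}) applies.

Choose $w_i$ near $\mu_i$, with the $2N$ points $w_i$, $w_i+\gamma$
distinct from each other and from the points of $E$. By Lagrange
interpolation, there is a $\tilde d\in\PP_{M+6N}$ with
\[
\tilde d=d\ \text{ on }E,\qquad
\tilde d(w_i)=0,\qquad \tilde d(w_i+\gamma)=1 .
\]
There are at most $6N$ nodes, so we may add a generic multiple of a
product of $M+6N$ brackets that vanishes at all of them. Both extreme
coefficients of $\tilde d$ are then non-zero, so $\tilde d$ belongs to a
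chain of length $M+6N$. For that chain, (\ref{fj}) gives
\[
[w_i-\mu_i]\,\tilde f_j(w_i)
=[\gamma]\,\frac{[w_i-\mu_i]}{[w_i-\mu_j]}
\prod_{l\ne j}[w_i-\mu_l-\gamma].
\]
As $\{w\}\to\{\mu\}$, the right hand side tends to a diagonal matrix,
which is invertible by {\bf \ref{roots}}. Hence $\tilde G\{w\}\ne0$ if
$\{w\}$ was chosen close enough to $\{\mu\}$, and (\ref{implication})
gives
\[
0\ne F\{\lambda\}=\tilde F\{\lambda\}
=\tilde K\,\tilde G\{\lambda\}=\tilde K\,G\{\lambda\}.
\qedhere
\]
\end{proof}

The normalization in \cite{fwz} differs from that in (\ref{main}) by a
factor independent of $\{\lambda\}$, so this is the theorem of
\cite{fwz}. The rest of this work consists of complements.

\subsection{Arbitrary eigenstates}
For all but finitely many values of $e^{2\gamma}$, neither the Bethe
roots nor the longer chain are needed, because $N-1$ divisors are
enough.

\begin{Lemma}
\label{all}
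Suppose that $[n\gamma]\ne0$ for $1\le n\le N$. Then
$\prod_ie^{(M-1)\lambda_i}\langle\{\lambda\}|\Psi\rangle$ is a
restricted KP $\tau$ function for every common eigenstate $|\Psi\rangle$
of the operators $\TT(u)$.
\end{Lemma}

\begin{proof}
Choose $v$ with $d(v+n\gamma)\ne0$ for $1\le n<N$. If $\DD P=0$ and
$P(v)=P(v+\gamma)=0$, then recursively $P$ vanishes at the $N+1$
distinct points $v,v+\gamma,\ldots,v+N\gamma$, so $P=0$. Thus
$\dim\ker\DD\le2$, and $\DD$ has rank at least $N-1$. By Lemmas
\ref{divide} and \ref{key}, $F$ is a product of $N$ vectors. If
$F\ne0$, these span the same space as the functions
$F(\,\cdot\,,\lambda_2,\ldots,\lambda_N)$, so they lie in
$\PP_{M+N-2}$, and (\ref{cb}) applies.
\end{proof}

\subsection{The domain wall partition function}
For $M=N$, the state with all spins down is an eigenstate, and its
scalar product with $\langle\{\lambda\}|$ is the domain wall partition
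function $Z_N$. By Lemma \ref{all},
$\prod_ie^{(N-1)\lambda_i}Z_N$ is a restricted KP $\tau$ function for
generic $\gamma$. The Pl\"ucker relations pass to limits, so this holds
for all $\gamma$, which is the result of \cite{fwz-dw}.

\section{The fermionic expression}

\subsection{Free fermions}
Let $\psi_m,\psi^*_m$, $m\in\mathbb Z$, satisfy
$[\psi_m,\psi_n^*]_+=\delta_{mn}$, with all other anti-commutators zero.
In this section, $|0\rangle$ is the Fock vacuum, annihilated by $\psi_m$
for $m<0$ and by $\psi^*_m$ for $m\ge0$. Put
$|{-N}\rangle=\psi^*_{-N}\cdots\psi^*_{-1}|0\rangle$ and
$H\{t\}=\sum_{m\ge1}t_m\sum_j\psi_j\psi^*_{j+m}$, and write $H\{x\}$ for
the restriction of $H\{t\}$. The boson-fermion correspondence \cite{mjd}
states that
\begin{equation}
\label{bf}
\langle0|e^{H\{t\}}\psi_{\sigma_1-1}\cdots\psi_{\sigma_N-N}|{-N}\rangle
=\chi_\sigma\{t\}.
\end{equation}

\subsection{The expectation value}
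For $g=\sum_kg_kx^k$, let $\psi(g)=\sum_kg_k\psi_{k-N}$. With the
polynomials $g_j$ obtained from (\ref{fj}), let
$|W\rangle=\psi(g_1)\cdots\psi(g_N)|{-N}\rangle$.

\begin{Lemma}
The right hand side of {\rm(\ref{main})} equals
$K\langle0|e^{H\{x\}}|W\rangle$. If $c_\emptyset\ne0$, then, as in
\cite{fwz},
\[
|W\rangle=c_\emptyset\,e^{X_0}\cdots e^{X_{M-2}}|0\rangle,
\qquad
X_j=\sum_{k=1}^N(-)^k\,\frac{c_{[j+1,1^{k-1}]}}{c_\emptyset}\,
\psi^*_{-k}\psi_j .
\]
\end{Lemma}

\begin{proof}
Expanding the product $|W\rangle$ and using (\ref{bf}) gives the first
claim. If $c_\emptyset\ne0$, the span of the $g_j$ has a basis
$g'_k=x^{N-k}+\sum_{j=0}^{M-2}b_{jk}x^{N+j}$, $1\le k\le N$, and
$|W\rangle=c_\emptyset\,\psi(g'_1)\cdots\psi(g'_N)|{-N}\rangle$.
Comparing hook minors gives
$b_{jk}=(-)^{k-1}c_{[j+1,1^{k-1}]}/c_\emptyset$. The $X_j$ commute, and
their sum $X=\sum_{j,k}b_{jk}\psi_j\psi^*_{-k}$ satisfies
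$\psi(g'_k)=e^X\psi_{-k}e^{-X}$ and $X|{-N}\rangle=0$. Hence
$|W\rangle=c_\emptyset\,e^X|0\rangle$.
\end{proof}

\section{The point on the Grassmannian}

Fix the chain and $N$, and consider Bethe eigenstates whose scalar
product is not identically zero. The proof of the theorem shows that the
$f_j$ are then independent. Since $Q,P_1,\ldots,P_N$ is a basis of
$\PP_N$ and $\DD Q=0$, the $f_j$ form a basis of the image of $\DD$, and
$Q$ spans its kernel. Identifying $\psi_k$ with $x^k$, the point on
Sato's Grassmannian represented by $|W\rangle$ is
\[
W=x^{-N}\big(e^{(M+N-2)u}\,\DD\PP_N\big)\ \oplus\
\operatorname{span}\big(x^{-N-1},x^{-N-2},\ldots\big).
\]
By (\ref{fj}), it is an explicit function of $\{\mu\}_\beta$, $\{\nu\}$
and $\gamma$.

The map $\{\mu\}_\beta\mapsto W$ is injective, when the roots are taken
up to order and modulo $\pi\sqrt{-1}$. Indeed, $W$ determines the scalar
product up to a constant. Equation (\ref{action}), applied to
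$|\{\mu\}_\beta\rangle$, then determines $\Lambda$, hence $\DD$ and its
kernel, hence the zeros of $Q$.

\section{Remarks}

The linear relations behind Lemma \ref{key} are known. For one Lagrange
polynomial, the lemma is a functional equation of Galleas
\cite{galleas1}, who later permuted its variables to obtain a linear
system and applied Cramer's rule \cite{galleas2}. The closest work to
ours is that of Belliard and Slavnov \cite{bs}, from whom we take the
derivation of these relations from the action of the transfer matrix.
Working with the rational $R$-matrix, they multiply the system by a
Cauchy-type matrix and evaluate the resulting sums by contour
integration, which yields the analogue of $f_j\wedge F=0$. Assuming that
the rank is $N$, they solve by minors and separate the variables. Araujo
\cite{araujo} deduced the $\tau$ function property from their solution.

What is new here is to read the system as divisibility by the image of
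Baxter's operator. Linearity in $P$ replaces the transformation, and
Lemma \ref{divide} replaces the solution. The rank assumption is proved
for every Bethe eigenstate with a non-zero scalar product, and is
bypassed in Lemma \ref{all}, which we have not found in the literature.
The longer chain is a concrete form of Korepin's generalized model
\cite{korepin}, in which $a$ and $d$ are free functions. Testing the
rank near $\{\mu\}$ is suggested in \cite{bs}.

Other proofs of Slavnov's formula use recursion in the generalized model
\cite{slavnov}, the $F$-basis \cite{kmt}, an Izergin-Korepin procedure
\cite{wheeler}, or repeated action of the transfer matrix
\cite{liashyk}. Up to a constant factor in each column,
$(f_j(\lambda_i))$ is Slavnov's matrix as rewritten in \cite{fwz}, so
(\ref{cb}) also covers the determinant expression used there. Slavnov's
formula supplies the value
$K=(-)^N\prod_jd(\mu_j)/\prod_{i<j}[\mu_j-\mu_i]$. We have neither
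derived nor used this value, since an overall constant affects neither
the $\tau$ function property nor the point on the Grassmannian.

\end{document}
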